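# Approximating the Trace Distance between Gaussian Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace distance determines how well two quantum states can be told apart. An $n$-mode Gaussian state is specified by $O(n^2)$ numbers, yet the known algorithms that approximate the trace distance between two mixed Gaussian states to a prescribed accuracy take time exponential in $n$. We give a deterministic algorithm that, for any two bosonic or any two fermionic Gaussian states at trace distance $D$, computes $D$ to relative error $\epsilon$ in $O\big(n^3(2^{\tilde O(1/\epsilon)}+\log\frac1D)\big)$ operations. Nothing is assumed about energy, purity or commutativity. The same method computes the logarithmic negativity of a fermionic Gaussian state, to any fixed additive error, in polynomial time. We state one error bound through an analogue, for sums of non-commuting operators, of the extension distance, which Bhattacharyya, Feng and Srivastava introduced for classical Gaussians.

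## 1 Introduction

How well can a measurement distinguish two quantum states $\rho$ and $\sigma$? The largest difference between the acceptance probabilities of a test on the two states is their *trace distance*, $\frac12\|\rho-\sigma\|_1$. For commuting states it is the total variation (TV) distance between two probability distributions.

If the states are given as matrices, one diagonalization computes the distance. Most states of interest, however, have descriptions much shorter than their matrices. A basic example is the class of *Gaussian states*, which includes the coherent, squeezed and thermal states of quantum optics and the thermal states of free fermions. A Gaussian state of $n$ modes is described by a $2n\times 2n$ covariance matrix and, for bosons, a mean vector. Its density operator has dimension $2^n$ for fermions and infinite dimension for bosons. Can the trace distance between two such states be approximated in time polynomial in $n$?

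The classical version of this question has been answered. The TV distance between product distributions is #P-hard to compute exactly (Bhattacharyya et al., 2023), but it has randomized (Feng et al., 2023) and deterministic (Feng, Liu and Liu, 2024) approximation schemes. Bhattacharyya, Feng and Srivastava (2025), whom we cite as BFS, obtained a scheme for multivariate Gaussians.

For quantum states much less is known. Mele et al. (2025) gave the first algorithm of arbitrary precision for bosonic Gaussian states, at a cost exponential in $n$. For general mixed Gaussian states of either kind, we know of no earlier polynomial-time algorithm even for additive error $1/100$.

### 1.1 Our Contribution

We give a polynomial-time algorithm for every fixed relative error.

**An Extension Distance for Operators.** BFS first change coordinates so that both Gaussians become products. They then coarsen the likelihood ratio of each factor separately. They measure the resulting error by the *extension distance*, its largest possible effect when the factor is combined with anything else. Errors measured in this way add up.

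The first step is unavailable to us. A count of parameters shows that two Gaussian states cannot in general be made products by the same Gaussian unitary. But each *summand* of $\rho-\sigma$ has a product form in its own basis. We coarsen the summands, and we express the error through an analogous extension distance, defined by adding an arbitrary operator, which need not commute with the summand.

This gives a dimension-free approximation of the trace norm by finitely many non-commutative moments of the likelihood ratio (Theorem 3.10). For Gaussian states each of these moments is a Gaussian integral or a Pfaffian.

**Trace Distance between Gaussian States.** The approximation above has additive error, whereas the distance can be exponentially small. To obtain relative error, we extend the line through the two parameter sets until the distance reaches a constant, and then interpolate back. The line may leave the set of states. A dimension-free bound on all derivatives along it (Lemma 4.2) shows that this does no harm.

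**Problem 1.1 (GaussianTD).** **INPUT:** The parameters of two $n$-mode Gaussian states $\rho,\sigma$, both bosonic or both fermionic, and $\epsilon\in(0,1)$. **OUTPUT:** A number in $[(1-\epsilon)D,(1+\epsilon)D]$, where $D=\frac12\|\rho-\sigma\|_1$.

Equal states have equal parameters, so we assume $D>0$.

**Computational model.** Like BFS, we state our results for a real RAM and count diagonalizations separately. Arithmetic, comparisons, square roots, $\exp$, $\log$, $\sin$ and $\cos$ have unit cost. All diagonalizations are of Hermitian matrices of size $2n\times2n$. We do not analyze bit complexity.

**Theorem 1.2.** *GaussianTD has a deterministic algorithm that uses*
$$n^3\Big(2^{O(\epsilon^{-1}\log^6(2/\epsilon))}+O(\log(1/D))\Big)$$
*operations and $O(\log\frac{2}{\epsilon D})$ diagonalizations.*

The additive version extends to linear combinations. It thus covers discrimination with unequal priors, and the distance between mixtures of boundedly many Gaussian states.

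**Theorem 1.3.** *Let $\rho_1,\dots,\rho_m$ be $n$-mode Gaussian states of the same kind, let $c_1,\dots,c_m$ be real, and let $\epsilon\in(0,1)$. A deterministic algorithm computes $\|\sum_a c_a\rho_a\|_1$ to additive error $\epsilon\sum_a|c_a|$ using $n^3\,2^{O((m/\epsilon)\log^2(2m/\epsilon))}$ operations and $O(m)$ diagonalizations.*

**Negativity of Free Fermions.** The logarithmic negativity $\ln\|\rho^{T_B}\|_1$ is a standard measure of the entanglement of a mixed state. Here $T_B$ is the ordinary partial transpose on a final segment $B$ of the modes, in the occupation basis. For fermions $\rho^{T_B}$ is in general not Gaussian, which has been the obstacle to computing it.

**Theorem 1.4.** *A deterministic algorithm computes the logarithmic negativity of an $n$-mode fermionic Gaussian state to additive error $\epsilon\in(0,1)$ using $O(n^5)+n^3\,2^{O(\epsilon^{-1}\log^2(2/\epsilon))}$ operations and one diagonalization.*

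In all three theorems the exponent of $n$ is independent of $\epsilon$. The schemes are not fully polynomial, and their constants are large.

### 1.2 Discussion and Related Work

The algorithm of Mele et al. (2025) truncates Fock space. It remains preferable to ours when there are few modes and high precision is needed. Martínez-Cifuentes and Quesada (2026) give a Lanczos method that scales polynomially in $n$ when one of the two states is pure. For fermions, Zhang and Rajabpour (2022) propose a numerical truncation method.

Closed formulas give only bounds. The fidelity of Gaussian states is explicit (see Banchi et al., 2015, for bosons), and it determines the trace distance up to a quadratic gap (Fuchs and van de Graaf, 1999). Bittel et al. (2024a,b) bound the distance in terms of the parameters. For the different class of tensor product states, He et al. (2026) give a $4.73$-approximation.

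The replica method of Zhang, Ruggiero and Calabrese (2019) also expands the trace distance into traces of products. It uses integer powers and needs an analytic continuation in their number. Our products have complex exponents that sum to one, which keeps them bounded in every dimension. Those of length two are moments of the distributions of Nussbaum and Szkoła (2009).

Eisler and Zimborás (2015) wrote the partial transpose of a fermionic Gaussian state as a combination of two Gaussian operators, and we use their decomposition. Herzog and Wang (2016) and Eisert et al. (2018) derived computable bounds on the negativity. Shapourian et al. (2017) defined a different partial transpose whose trace norm is explicit. We are not aware of an earlier polynomial-time algorithm with arbitrarily small error for the ordinary one.

Several of our ingredients are classical: the interlacing bound from the theory of the spectral shift function, the residual polynomial of Chebyshev iteration, and the quantum convolutions of Cushen and Hudson (1971) and Hudson (1973).

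## 2 Preliminaries

**Notation.** We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the operator norm. The Chebyshev polynomial of degree $k$ is $T_k$. On $[-1,1]$ it satisfies $|T_k|\le1$ and $|T_k'|\le k^2$.

For real $x$ and $\operatorname{Re}z>0$, the *signed power* is $x^{[z]}=\operatorname{sgn}(x)|x|^z$. It is odd and multiplicative in $x$. We apply it to Hermitian operators through their eigenvalues.

**Bosonic Gaussian Operators.** Let $\hat r$ be the vector of the $2n$ quadratures, with $[\hat r_a,\hat r_b]=i\Omega_{ab}$. The Weyl operators $W(\xi)=e^{i\xi\cdot\hat r}$ satisfy $W(\xi)W(\xi')=e^{-i\xi^T\Omega\xi'/2}W(\xi+\xi')$. The characteristic function of a trace-class operator $X$ is $\chi_X(\xi)=\operatorname{tr}(XW(\xi))$.

**Fact 2.1** (see Folland, 1989; Keyl et al., 2016; Serafini, 2017).

1. *The function $\chi_X$ is square integrable and determines $X$. Every Schwartz function $\chi$ is the characteristic function of the trace-class operator $(2\pi)^{-n}\int\chi(\xi)W(-\xi)\,d\xi$. This map is continuous from Schwartz space to the trace class.*
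2. *Let $\hat n$ be the number operator of one mode. For complex $|w|<1$, the operator $(1-w)w^{\hat n}$ has characteristic function $\exp(-\frac{1+w}{1-w}|\xi|^2/4)$.*
3. *For symplectic $S$ and $\mu\in\mathbb R^{2n}$, there is a unitary $U$ with $\chi_{UXU^*}(\xi)=e^{i\mu\cdot\xi}\chi_X(S^T\xi)$ for all $X$.*
4. *Every real positive definite $V$ equals $S\operatorname{diag}(\nu_1,\nu_1,\dots,\nu_n,\nu_n)S^T$ with $S$ symplectic and all $\nu_j>0$. This Williamson form can be computed with two diagonalizations and $O(n^3)$ operations.*

For real positive definite $V$, let $G(V,\mu)$ be the operator with characteristic function $\exp(-\xi^TV\xi/4+i\mu\cdot\xi)$. It is Hermitian and has trace one. By item 1 it depends smoothly on $(V,\mu)$ in trace norm. The bosonic Gaussian *states* are those with $V+i\Omega\succeq0$.

**Fermionic Gaussian Operators.** Let $\gamma_1,\dots,\gamma_{2n}$ be the Jordan–Wigner Majorana operators on $n$ qubits, and let $\gamma_S$ be their ordered product over $S\subseteq[2n]$. A *linear form* is an operator $u\cdot\gamma$ with $u\in\mathbb C^{2n}$. For antisymmetric $V$ put
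$$G(V)=2^{-n}\sum_{|S|\text{ even}}i^{|S|/2}\operatorname{Pf}(V_S)\,\gamma_S ,$$
where $V_S$ is the principal submatrix on $S$. For real $V$ this operator is Hermitian and has trace one. The fermionic Gaussian *states* are those with $V$ real and $\|V\|\le1$.

**Fact 2.2** (see Bravyi, 2005).

1. *For $R\in SO(2n)$ there is a unitary $U$ with $UG(V)U^*=G(RVR^T)$ for all $V$. Also $G(V)\otimes G(V')=G(V\oplus V')$, and tracing out the last modes deletes their rows and columns of $V$.*
2. *For real $V$, diagonalizing $iV$ gives $G(V)=\prod_{j=1}^n\frac12(1+i\nu_ja_jb_j)$. Here the $\nu_j$ are real, and the $a_j,b_j$ are linear forms with real orthonormal coefficient vectors.*
3. *(Wick's theorem.) $\operatorname{tr}\prod_{j=1}^{2k}(u_j\cdot\gamma)=2^n\operatorname{Pf}(A)$, where $A$ is antisymmetric with $A_{jl}=u_j^Tu_l$ for $j<l$.*

To treat both kinds together, we write $G(V,0)=G(V)$ for fermions. A *Gaussian operator* is any $G(V,\mu)$ with real parameters as above. It need not be positive.

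**Convolution.** The next fact is the quantum form of the stability of Gaussians under weighted sums.

**Fact 2.3.** *For each probability vector $\lambda\in\mathbb R^k$ there is a multilinear map $\mathcal C_\lambda$ with $\|\mathcal C_\lambda(X_1,\dots,X_k)\|_1\le\prod_j\|X_j\|_1$ and*
$$\mathcal C_\lambda\big(G(V_1,\mu_1),\dots,G(V_k,\mu_k)\big)=G\Big(\sum_j\lambda_jV_j,\ \sum_j\sqrt{\lambda_j}\,\mu_j\Big).$$

Indeed, take $R\in SO(k)$ with first row $(\sqrt{\lambda_j})_j$. The matrix $R\otimes I_{2n}$ is both symplectic and special orthogonal. Conjugate $X_1\otimes\dots\otimes X_k$ by the corresponding unitary, and trace out all factors but the first.

**The Trapezoidal Rule.**

**Fact 2.4** (Trefethen and Weideman, 2014, Theorem 5.1). *Let $F$ be analytic in the strip $|\operatorname{Im}t|<b$ and tend to zero there uniformly as $|t|\to\infty$. Suppose that $\int|F|\le A$ on every horizontal line in the strip. Then for every $\tau>0$,*
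$$\Big|\int_{\mathbb R}F(t)\,dt-\tau\sum_{t\in\tau\mathbb Z}F(t)\Big|\le\frac{2A}{e^{2\pi b/\tau}-1}.$$

## 3 The Extension Distance for Operators

This section does not use Gaussianity. Except in Definitions 3.6 and 3.7 and Theorem 3.10, all operators are Hermitian matrices of one finite size. No estimate depends on that size.

Put $g(x)=x^2/(1+x^2)$. The identity $|x|=\frac2\pi\int_0^\infty g(x/s)\,ds$ lets us study the trace norm one scale $s$ at a time.

**Definition 3.1 (Profiles and the norm functional).** A *profile* is a continuous family $Y=(Y_s)_{s>0}$ of Hermitian matrices with $\|Y_s\|=O(1/s)$ as $s\to\infty$. Profiles are added pointwise. Define
$$N(Y)=\frac2\pi\int_0^\infty\operatorname{tr}g(Y_s)\,ds .$$
The profile of a matrix $X$ is $\bar X=(X/s)_{s>0}$. It satisfies $N(\bar X)=\|X\|_1$.

At scale $s$, we suppress the eigenvalues whose ratio to $s$ is large.

**Definition 3.2 ($L$-truncation).** For an integer $L\ge7$, let
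$$h(u)=\frac{u}{1+|u/L|^L}.$$
The *$L$-truncation* of $X$ is the profile $\tilde X=(h(X/s))_{s>0}$. Note that $|h|\le L$.

The next definition is that of BFS, with sums of profiles in place of independent products of ratios.

**Definition 3.3 (Extension distance).** For profiles $Y,Y'$, let
$$\operatorname{ext}(Y,Y')=\sup_S|N(Y+S)-N(Y'+S)|,$$
where $S$ ranges over all profiles.

**Theorem 3.4.** $\operatorname{ext}(\bar X,\tilde X)\le4\|X\|_1/L$.

*Proof.* Suppose that a Hermitian matrix is changed by a rank-one matrix with eigenvalue $\theta$. The old and new eigenvalues interlace. Hence the intervals between corresponding eigenvalues have disjoint interiors, and their total length is $|\theta|$. Since $|g'|\le1$ and $\int_{\mathbb R}|g'|=2$, the trace of $g$ changes by at most $\min\{2,|\theta|\}$.

Let $x_i$ be the eigenvalues of $X$. We pass from $X/s+S_s$ to $h(X/s)+S_s$ by rank-one changes with eigenvalues $h(x_i/s)-x_i/s$. Integrate over $s$, and substitute $u=|x_i|/s$ in the $i$th term. This gives
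$$\operatorname{ext}(\bar X,\tilde X)\le\frac2\pi\|X\|_1\int_0^\infty\min\{2,\,u-h(u)\}\frac{du}{u^2}.$$
Since $u-h(u)\le u(u/L)^L$, the range $u\le L/2$ contributes at most $2^{-L}/L$ to the integral. The remaining range contributes at most $4/L$. ∎

**Lemma 3.5.** *For any $X_1,\dots,X_m$,*
$$\Big|N\Big(\sum_a\tilde X_a\Big)-\Big\|\sum_aX_a\Big\|_1\Big|\le\frac4L\sum_a\|X_a\|_1 .$$

*Proof.* Replace $\bar X_a$ by $\tilde X_a$ for one $a$ at a time. At each step apply Theorem 3.4, with $S$ the sum of the other current profiles. ∎

The truncated profiles are bounded, so $g$ can now be replaced by a polynomial. The resulting terms are expressed through the following quantities.

**Definition 3.6 (Ratio moments).** Let $X_1,\dots,X_m$ be Hermitian trace-class operators. Let $a\in[m]^k$, and let $z\in\mathbb C^k$ satisfy $\operatorname{Re}z_j>0$ and $\sum_jz_j=1$. Put
$$M(a,z)=\operatorname{tr}\big(X_{a_1}^{[z_1]}\cdots X_{a_k}^{[z_k]}\big).$$
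Hölder's inequality for Schatten norms gives
$$|M(a,z)|\le\prod_j\|X_{a_j}\|_1^{\operatorname{Re}z_j}.\tag{1}$$

**Remark.** Suppose that $X_1=P$ and $X_2=-Q$ for distributions $P,Q$ of full support, viewed as diagonal matrices. Then $M(a,z)=\pm\mathbb E_Q[(P/Q)^\zeta]$, where $\zeta=\sum_{j:a_j=1}z_j$. These are moments of the ratio that BFS discretize. The finite grid of exponents below plays the role of their finite partition of the values of the ratio.

**Definition 3.7 (The estimator).** Given $m$ and $\eta\in(0,1)$, let $L=\lceil7/\eta\rceil$. Let $d$ be the least even integer with $d\ge2mL\ln(2L)$. Define
$$p(x)=g(x)\left(1-\frac{T_d(x/(mL))}{T_d(i/(mL))}\right)=\sum_{k=2}^dp_kx^k,
\qquad
\hat h(z)=\frac{\pi L^{-z}}{\sin(\pi(1-z)/L)} .$$
The bracket vanishes at $x=\pm i$, so $p$ is a polynomial of the stated form.

Let $\mathcal Z_k$ consist of the vectors with entries $z_j=1/k+it_j$, where
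$$t_1,\dots,t_{k-1}\in d^{-3}\mathbb Z\cap[-d^3,d^3],\qquad t_k=-\sum_{j<k}t_j .$$
For $a\in[m]^k$ put
$$Q(a)=(2\pi d^3)^{1-k}\sum_{z\in\mathcal Z_k}M(a,z)\prod_{j=1}^k\hat h(z_j).$$
The estimator is
$$\operatorname{Est}_\eta(X_1,\dots,X_m)=\frac2\pi\operatorname{Re}\sum_{k=2}^dp_k\sum_{a\in[m]^k}Q(a).$$

The estimator involves $2^{O(d\log d)}=2^{O((m/\eta)\log^2(2m/\eta))}$ moments. Their coefficients depend only on $m$ and $\eta$. The next two lemmas are proved in Appendix A.

**Lemma 3.8.** *For real $|x|\le mL$ we have $|p(x)-g(x)|\le g(x)/L$. Also $|p_k|\le2^k$ for all $k$.*

**Lemma 3.9.** *Suppose that $\sum_a\|X_a\|_1=1$. For $2\le k\le d$ and $a\in[m]^k$,*
$$\Big|\int_0^\infty\operatorname{tr}\big(h(X_{a_1}/s)\cdots h(X_{a_k}/s)\big)\,ds-Q(a)\Big|\le4k(2L^2)^ke^{-\pi d^2}.$$

**Theorem 3.10.** *For all Hermitian trace-class operators $X_1,\dots,X_m$,*
$$\Big|\operatorname{Est}_\eta(X_1,\dots,X_m)-\Big\|\sum_aX_a\Big\|_1\Big|\le\eta\sum_a\|X_a\|_1 .$$

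*Proof.* First suppose that the dimension is finite. The exponents in each moment sum to one, so both sides scale linearly when all the $X_a$ are multiplied by a positive number. We may therefore assume $\sum_a\|X_a\|_1=1$.

Let $Y=\sum_a\tilde X_a$. By Lemma 3.5, $N(Y)$ is within $4/L$ of $\|\sum_aX_a\|_1$. In particular $N(Y)\le2$. Since $\|Y_s\|\le mL$, Lemma 3.8 gives
$$\Big|\frac2\pi\int_0^\infty\operatorname{tr}p(Y_s)\,ds-N(Y)\Big|\le\frac2L .$$

Expand each power $Y_s^k$ into $m^k$ products and apply Lemma 3.9 to each. The total error of this step is at most
$$\sum_{k=2}^d4k(4mL^2)^ke^{-\pi d^2}\le4d^{2d+2}e^{-\pi d^2}\le\frac1d\le\frac1L .$$
Here we used $4mL^2\le d^2$ and $d\ge14$. The three errors add up to at most $7/L\le\eta$.

In infinite dimension, keep only the $J$ eigenvalues of largest modulus of each $X_a$. The resulting operators are supported on a common finite-dimensional subspace, so the bound holds for them. As $J\to\infty$ they converge in trace norm. Their signed powers with $\operatorname{Re}z=1/k$ converge in Schatten $k$-norm. By Hölder's inequality each of the finitely many moments converges, and the bound passes to the limit. ∎

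## 4 Trace Distance between Gaussian States

**Computing the Moments.** Signed powers of Gaussian operators are again of Gaussian form, with complex parameters. This gives the following lemma, proved in Appendix B.

**Lemma 4.1.** *Let $X_1,\dots,X_m$ be real multiples of $n$-mode Gaussian operators of the same kind. After $O(m)$ diagonalizations and $O(mn^3)$ operations, each moment $M(a,z)$ of length $k$ can be computed in $O((nk)^3)$ operations.*

Theorem 3.10 and Lemma 4.1 prove Theorem 1.3.

**The Line through Two Gaussian States.** Let $\sigma=G(V_0,\mu_0)$ and $\rho=G(V_1,\mu_1)$. A common displacement is a unitary conjugation, so we may take $\mu_0=0$. Write $\mu=\mu_1$ and $\Delta=V_1-V_0$. Set
$$G_t=G(V_0+t\Delta,\,t\mu),\qquad\delta(t)=\|G_t-G_0\|_1,\qquad v=\|G_0'\|_1,$$
where derivatives are taken in $t$. The operator $G_t$ is defined for $t$ near $0$, and it is a state for $t\in[0,1]$. Our goal is to estimate $\delta(1)=2D$.

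The first derivative controls all the others.

**Lemma 4.2.** *For every $k\ge1$ we have $\|G_0^{(k)}\|_1\le(kv)^k$. For real $t$ with $ev|t|<1$, the operator $G_t$ is defined, and*
$$G_t=\sum_{k\ge0}t^kA_k,\qquad\text{where }A_k=G_0^{(k)}/k!\ \text{ and }\ \|A_k\|_1\le(ev)^k .$$

*Proof.* Let $E$ and $F$ be the derivatives at $s=0$ of $G(V_0+s\Delta,0)$ and $G(V_0,s\mu)$, respectively. Then $G_0'=E+F$.

For fermions $F=0$. For bosons, the parity unitary (Fact 2.1(3) with $S=-I$) negates means and preserves covariances, so $\|E-F\|_1=\|E+F\|_1=v$. In both cases convexity gives $\|E+F/\sqrt k\|_1\le v$.

Let $\lambda$ be uniform on $[k]$. For small $s_1,\dots,s_k$, Fact 2.3 gives
$$\mathcal C_\lambda\Big(\big(G(V_0+s_j\Delta,\ s_j\mu/\sqrt k)\big)_{j=1}^k\Big)=G_{(s_1+\dots+s_k)/k}.$$
Differentiate once in each $s_j$ at zero. By multilinearity,
$$\mathcal C_\lambda\big(E+F/\sqrt k,\dots,E+F/\sqrt k\big)=k^{-k}G_0^{(k)} .$$
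The left side has trace norm at most $v^k$, which proves the first claim. Since $k^k/k!\le e^k$, the Taylor series converges in trace norm when $ev|t|<1$.

For fermions $G_t$ is a polynomial in $t$, so it equals its Taylor series. For bosons, evaluating the series term by term shows that its sum has characteristic function $\exp(-\xi^T(V_0+t\Delta)\xi/4+it\mu\cdot\xi)$. This function must be square integrable. Hence $V_0+t\Delta$ is positive definite, and the sum is $G_t$. ∎

If $t\ge0$ and $vt\le1/30$, the terms with $k\ge2$ have total norm at most $(evt)^2/(1-evt)\le vt/2$. Therefore
$$\tfrac12vt\le\delta(t)\le\tfrac32vt\qquad\text{whenever } t\ge0\text{ and }vt\le\tfrac1{30}.\tag{2}$$

We also need to know that $v$ is small when the two states are close.

**Lemma 4.3.** *For $t\in[0,1]$ we have $\delta(t)\le3\delta(1)$. Consequently, $\delta(1)<1/180$ implies $v\le1/30$.*

*Proof.* Write $V_t=V_0+t\Delta$. The map $X\mapsto\mathcal C_{(t,1-t)}(X,G_0)$ contracts the trace norm. It fixes $G_0$ and sends $G_1$ to $G(V_t,\sqrt t\mu)$. Thus
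$$\|G(V_t,\sqrt t\mu)-G_0\|_1\le\delta(1).\tag{3}$$
For fermions this proves the first claim.

For bosons, let $f(b)=\|G(V_t,b\mu)-G(V_t,0)\|_1$. The contractions $X\mapsto\mathcal C_{(\lambda,1-\lambda)}(X,G(V_t,0))$, for $\lambda\in[0,1]$, show that $f$ is nondecreasing on $[0,\infty)$. By parity, (3) also holds with $-\mu$ in place of $\mu$. The triangle inequality and invariance under displacement then give $f(2\sqrt t)\le2\delta(1)$. Hence
$$\|G_t-G(V_t,\sqrt t\mu)\|_1=f(\sqrt t-t)\le2\delta(1).$$
Adding (3) proves the first claim.

If $v>1/30$, take $t=1/(30v)<1$. Then (2) gives $\delta(t)\ge1/60$, so $\delta(1)\ge1/180$. ∎

**The Final Algorithm.** The algorithm first finds a point on the line at constant distance from $G_0$. It then expresses $G_1-G_0$ through a few Gaussian operators at that scale.

> **Algorithm 1: GaussianTD**
>
> 1. Set $t\leftarrow1$. While $\operatorname{Est}_{1/3000}(G_t,-G_0)<0.004$, set $t\leftarrow2t$.
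> 2. If $t=1$, return $\frac12\operatorname{Est}_{\epsilon/1000}(G_1,-G_0)$.
> 3. Set $r\leftarrow\lceil\log_4(6000/\epsilon)\rceil$. For $1\le j\le r$, set
> $$x_j\leftarrow\cos\frac{(2j-1)\pi}{2r},\qquad c_j\leftarrow\frac2r\sum_{k=1}^{r-1}T_k(x_j)\big(T_k(1/t)-T_k(0)\big).$$
> 4. Return $\frac12\operatorname{Est}_{\epsilon/(4000r^3)}(c_1G_{tx_1},\dots,c_rG_{tx_r})$.

*Proof of Theorem 1.2.* By Theorem 3.10, the first estimate in Step 1 has error at most $0.001$. If the loop stops there, then $\delta(1)\ge0.003$. The estimate in Step 2 then has error at most $0.002\epsilon\le\epsilon\delta(1)$, as required.

Otherwise $\delta(1)<0.005<1/180$, and Lemma 4.3 gives $v\le1/30$. We claim that $vt\le1/30$ at every test of the loop. When this holds, $G_t$ is defined and has trace norm at most $2$, so the estimate has error at most $0.001$. If the loop continues, then $\delta(t)<0.005$, and (2) gives $vt<0.01$. The doubled value of $t$ therefore satisfies $vt<0.02$, which proves the claim.

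By (2) we have $v\ge\frac23\delta(1)$, so the loop stops after $O(1+\log(1/D))$ tests. Its final value satisfies $\delta(t)\ge0.003$. Applying (2) at $t$ and at $1$, we obtain
$$0.002\le vt\le0.02,\qquad\delta(1)\ge\frac v2\ge\frac1{1000t}.\tag{4}$$

By Lemma 4.2 and (4), for $|x|\le1$ the operator $G_{tx}$ is defined and
$$G_{tx}=\sum_{k\ge0}x^kB_k,\qquad\|B_k\|_1\le(0.02e)^k\le16^{-k}.$$
Interpolation at the Chebyshev nodes $x_j$ gives $\sum_jc_jq(x_j)=q(1/t)-q(0)$ for every polynomial $q$ of degree less than $r$. Moreover $\sum_j|c_j|\le2\sum_{k<r}k^2/t\le r^3/t$. Therefore
$$\Big\|G_1-G_0-\sum_jc_jG_{tx_j}\Big\|_1\le\sum_{k\ge r}16^{-k}\,\frac{1+r^3}{t}\le\frac{3\cdot4^{-r}}t\le\frac{\epsilon}{2000t},$$
where we used $r^3\le4^r$.

Next, $\sum_j\|c_jG_{tx_j}\|_1\le2r^3/t$. By Theorem 3.10, the estimate in Step 4 adds an error of at most $\epsilon/(2000t)$. By (4), the total error is at most $\epsilon\delta(1)$. Since $\delta(1)=2D$, the output is correct.

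By Lemma 4.1, each test in Step 1 takes $O(n^3)$ operations and $O(1)$ diagonalizations. Step 4 has $m=r=O(\log(2/\epsilon))$ and $d=O(r^5/\epsilon)$. It therefore takes $n^32^{O(r^6/\epsilon)}$ operations and $O(r)$ diagonalizations. The same bounds cover Step 2. ∎

## 5 Conclusion

The trace distance between Gaussian states can be approximated to any fixed relative error in polynomial time. The extension distance survives the loss of commutativity once it is applied to summands, and the stability of Gaussians under convolution turns additive error into relative error.

We leave open whether the dependence on $1/\epsilon$ can be made polynomial, as it is for classical Gaussians. It would also be useful to obtain relative error for mixtures of Gaussian states, where there is no single line along which to interpolate.

## References

- L. Banchi, S. L. Braunstein and S. Pirandola. Quantum fidelity for arbitrary Gaussian states. *Phys. Rev. Lett.* 115, 2015.
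- A. Bhattacharyya, W. Feng and P. Srivastava. Approximating the total variation distance between Gaussians. *AISTATS*, 2025.
- A. Bhattacharyya, S. Gayen, K. S. Meel, D. Myrisiotis, A. Pavan and N. V. Vinodchandran. On approximating total variation distance. *IJCAI*, 2023.
- L. Bittel, A. A. Mele, J. Eisert and L. Leone. Optimal trace-distance bounds for free-fermionic states: testing and improved tomography. arXiv:2409.17953, 2024a.
- L. Bittel, F. A. Mele, A. A. Mele, S. Tirone and L. Lami. Optimal estimates of trace distance between bosonic Gaussian states and applications to learning. arXiv:2411.02368, 2024b.
- S. Bravyi. Lagrangian representation for fermionic linear optics. *Quantum Inf. Comput.* 5, 2005.
- C. D. Cushen and R. L. Hudson. A quantum-mechanical central limit theorem. *J. Appl. Probab.* 8, 1971.
- J. Eisert, V. Eisler and Z. Zimborás. Entanglement negativity bounds for fermionic Gaussian states. *Phys. Rev. B* 97, 2018.
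- V. Eisler and Z. Zimborás. On the partial transpose of fermionic Gaussian states. *New J. Phys.* 17, 2015.
- M. Fagotti and P. Calabrese. Entanglement entropy of two disjoint blocks in XY chains. *J. Stat. Mech.*, P04016, 2010.
- W. Feng, H. Guo, M. Jerrum and J. Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. *TheoretiCS* 2, 2023.
- W. Feng, L. Liu and T. Liu. On deterministically approximating total variation distance. *SODA*, 2024.
- G. B. Folland. *Harmonic Analysis in Phase Space*. Princeton University Press, 1989.
- C. A. Fuchs and J. van de Graaf. Cryptographic distinguishability measures for quantum-mechanical states. *IEEE Trans. Inf. Theory* 45, 1999.
- K. He, D. Myrisiotis, J. Nie and Z. Wan. Approximating the trace distance between product quantum states. arXiv:2608.01841, 2026.
- C. P. Herzog and Y. Wang. Estimation for entanglement negativity of free fermions. *J. Stat. Mech.*, 2016.
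- R. L. Hudson. A quantum-mechanical central limit theorem for anti-commuting observables. *J. Appl. Probab.* 10, 1973.
- M. Keyl, J. Kiukas and R. F. Werner. Schwartz operators. *Rev. Math. Phys.* 28, 2016.
- J. Martínez-Cifuentes and N. Quesada. Calculating trace distances of bosonic states in Krylov subspace. arXiv:2603.05499, 2026.
- F. A. Mele, G. Barbarino, V. Giovannetti and M. Fanizza. Achievable rates in non-asymptotic bosonic quantum communication. arXiv:2502.05524, 2025.
- M. Nussbaum and A. Szkoła. The Chernoff lower bound for symmetric quantum hypothesis testing. *Ann. Statist.* 37, 2009.
- A. Serafini. *Quantum Continuous Variables*. CRC Press, 2017.
- H. Shapourian, K. Shiozaki and S. Ryu. Partial time-reversal transformation and entanglement negativity in fermionic systems. *Phys. Rev. B* 95, 2017.
- L. N. Trefethen and J. A. C. Weideman. The exponentially convergent trapezoidal rule. *SIAM Review* 56, 2014.
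- J. Zhang and M. A. Rajabpour. Trace distance between fermionic Gaussian states from a truncation method. arXiv:2210.11865, 2022.
- J. Zhang, P. Ruggiero and P. Calabrese. Subsystem trace distance in quantum field theory. *Phys. Rev. Lett.* 122, 2019.

**Structure of the Appendix.** Appendix A proves the two approximation lemmas of Section 3. Appendix B evaluates the moments of Gaussian operators. Appendix C proves Theorem 1.4.

## A Proofs Omitted from Section 3

### A.1 Proof of Lemma 3.8

Since $d$ is even,
$$|T_d(i/(mL))|=\cosh\big(d\operatorname{arsinh}(1/(mL))\big)\ge\tfrac12e^{d/(2mL)}\ge L .$$
Together with $|T_d|\le1$ on $[-1,1]$, this proves the first claim.

The nonzero coefficients of $T_d$ alternate in sign, so $|T_d(w)|\le|T_d(iy)|$ for complex $w$ with $|w|\le y$. On the circle $|x|=1/2$, the bracket in the definition of $p$ therefore has modulus at most $2$. Also $|g(x)|\le1/3$ there. Cauchy's estimate gives $|p_k|\le2^k$. ∎

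### A.2 Proof of Lemma 3.9

**The Mellin transform of $h$.** Euler's integral gives $\int_0^\infty u^{b-1}(1+u^L)^{-1}du=\pi/(L\sin(\pi b/L))$ for $0<\operatorname{Re}b<L$. Hence
$$\int_0^\infty h(u)u^{-z-1}\,du=\hat h(z)\qquad(1-L<\operatorname{Re}z<1).$$
Suppose that $0\le\operatorname{Re}z\le3/4$. The real part $\alpha$ of $\pi(1-z)/L$ lies in $[\pi/(4L),\pi/2]$, so $\sin\alpha\ge1/(2L)$. Since $|\sin(\alpha+i\beta)|\ge\sin\alpha\cosh\beta$, we get
$$|\hat h(z)|\le4\pi L\,e^{-\pi|\operatorname{Im}z|/L}.\tag{5}$$
Mellin inversion therefore gives, for $u>0$,
$$h(u)=\frac1{2\pi}\int_{\mathbb R}\hat h(1/k+it)\,u^{1/k+it}\,dt .$$

**An exact formula.** Put $z_j=1/k+it_j$, where $t_k=-\sum_{j<k}t_j$. For positive $x_1,\dots,x_k$ we claim that
$$\int_0^\infty\prod_{j=1}^kh(x_j/s)\,ds=(2\pi)^{1-k}\int_{\mathbb R^{k-1}}\prod_{j=1}^k\hat h(z_j)\,x_j^{[z_j]}\,dt_1\cdots dt_{k-1}.$$
To see this, apply the inversion formula to the first $k-1$ factors. The remaining integral over $s$ is
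$$\int_0^\infty h(x_k/s)\,s^{z_k-1}\,ds=\hat h(z_k)\,x_k^{z_k}.$$
Fubini's theorem applies because of (5) and the finiteness of $\hat h(1/k)$.

Both sides are odd in each $x_j$, so the formula holds for all real $x_j$. Expand each $X_{a_j}$ in its own spectral projections. The integral in the lemma then equals $(2\pi)^{1-k}\int_{\mathbb R^{k-1}}F$, where
$$F(t_1,\dots,t_{k-1})=M(a,z)\prod_{j=1}^k\hat h(z_j).$$

**Discretization.** Let one variable $t_j$, with $j<k$, range over the strip $|\operatorname{Im}t_j|<1/(2k)$, and keep the other free variables real. All exponents then have real part in $(0,3/4]$, and they still sum to one. So $F$ is analytic in $t_j$, and (1) and (5) give
$$|F|\le(4\pi L)^k\prod_{j<k}e^{-\pi|\operatorname{Re}t_j|/L}.$$

Let $\tau=d^{-3}$. Both the integral of $e^{-\pi|t|/L}$ and its trapezoidal sum with step $\tau$ are at most $\tau+2L/\pi\le L$. Replace the $k-1$ integrals by trapezoidal sums, one at a time. By Fact 2.4, each replacement costs at most
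$$\frac{2(4\pi L)^kL^{k-1}}{e^{\pi d^3/k}-1}\le3(4\pi L)^kL^{k-1}e^{-\pi d^2}.$$

Next,
$$\tau\sum_{t\in\tau\mathbb Z,\ |t|>d^3}e^{-\pi|t|/L}\le Le^{-\pi d^3/L}\le Le^{-\pi d^2}.$$
Restricting one variable to $[-d^3,d^3]$ thus costs at most $(4\pi L)^kL^{k-1}e^{-\pi d^2}$.

After multiplication by $(2\pi)^{1-k}$, the remaining finite sum is $Q(a)$. The total error is at most $4k\,(2\pi/L)(2L^2)^ke^{-\pi d^2}$. The lemma follows because $L\ge7>2\pi$. ∎

## B Proofs Omitted from Section 4

### B.1 Proof of Lemma 4.1

Since $(cG)^{[z]}=c^{[z]}G^{[z]}$, we may ignore the real multipliers.

**Fermions.** Use the normal form of Fact 2.2(2). The operators $ia_jb_j$ are commuting Hermitian involutions. Define $\alpha_j$ and $\beta_j$ by $\alpha_j\pm\beta_j=((1\pm\nu_j)/2)^{[z]}$. Multiplicativity of the signed power gives
$$G(V)^{[z]}=\prod_{j=1}^n(\alpha_j+i\beta_ja_jb_j)=\prod_{j=1}^na_j(\alpha_ja_j+i\beta_jb_j).$$
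A moment of length $k$ is therefore the trace of a product of $2nk$ linear forms. By Wick's theorem it is $2^n$ times a Pfaffian of order $2nk$. Gaussian elimination computes this in $O((nk)^3)$ operations.

**Bosons.** Take the Williamson form of $V$, and let $q_j=(\nu_j-1)/(\nu_j+1)\in(-1,1)$. By Fact 2.1,
$$G(V,\mu)=U\Big(\bigotimes_j(1-q_j)q_j^{\hat n}\Big)U^* .$$
Let $w_j=q_j^{[z]}$, so that $|w_j|<1$. Then $G(V,\mu)^{[z]}=U\big(\bigotimes_j(1-q_j)^zw_j^{\hat n}\big)U^*$. Its characteristic function is
$$\prod_j\frac{(1-q_j)^z}{1-w_j}\cdot\exp\Big(-\tfrac14\xi^TV^{(z)}\xi+i\mu\cdot\xi\Big),\qquad V^{(z)}=S\Big(\bigoplus_j\frac{1+w_j}{1-w_j}I_2\Big)S^T .$$
The real part of $V^{(z)}$ is positive definite.

Let $\chi_1,\dots,\chi_k$ be the characteristic functions of the factors of a moment. Expand the first $k-1$ factors in Weyl operators. The moment equals
$$(2\pi)^{-n(k-1)}\int\chi_k\Big(-\sum_{j<k}\xi_j\Big)\prod_{j<k}\chi_j(\xi_j)\,\exp\Big(-\frac i2\sum_{j<l<k}\xi_j^T\Omega\xi_l\Big)\,d\xi_1\cdots d\xi_{k-1}.$$
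This is a constant times an integral $\int e^{-y^TAy+b^Ty}\,dy$ in $2n(k-1)$ variables. The matrix $A$ is complex symmetric with positive definite real part, and its Schur complements inherit these properties.

We can therefore integrate one variable at a time, using
$$\int_{\mathbb R}e^{-\alpha y^2+\beta y}\,dy=\sqrt{\pi/\alpha}\;e^{\beta^2/(4\alpha)}\qquad(\operatorname{Re}\alpha>0)$$
with the principal square root. This takes $O((nk)^3)$ operations and leaves no ambiguity of sign. ∎

## C Proof of Theorem 1.4

Let $\rho=G(V)$. We also write $B$ for the set of Majorana indices of the transposed modes, and $\Pi$ for the parity operator of those modes. Up to a phase, $\Pi=\gamma_B$. Note that $\|\rho^{T_B}\|_1\ge\operatorname{tr}\rho^{T_B}=1$.

**A perturbation.** We first arrange that $\operatorname{Pf}(V_B)\ne0$. Let $V_{\mathrm{vac}}$ be the covariance matrix of the vacuum, and let $V(t)=(1-t)V+tV_{\mathrm{vac}}$.

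Each $\operatorname{Pf}(V(t)_S)$ is a polynomial of degree at most $n$ that is bounded by one on $[0,1]$. By Markov's inequality for polynomials, its derivative there has modulus at most $2n^2$. There are $4^n/2$ even sets $S$, and each $2^{-n}\gamma_S^{T_B}$ has trace norm one. So replacing $V$ by $V(t)$ changes $\|\rho^{T_B}\|_1$ by at most $4^nn^2t$.

The polynomial $\operatorname{Pf}(V(t)_B)$ is nonzero at $t=1$. Hence it is nonzero at one of the points $t=j\epsilon/(4^{n+1}n^3)$ with $0\le j\le n$. We replace $V$ by $V(t)$ at such a point, at a relative cost of at most $\epsilon/4$.

**The decomposition of Eisler and Zimborás.** Transposition on the qubits of $B$ changes the signs of some of their local Majorana operators and reverses products. The sign changes can be undone by a unitary on those qubits. Thus, up to unitary conjugation, $T_B$ multiplies $\gamma_S$ by
$$(-1)^{k(k-1)/2}=\alpha i^k+\bar\alpha(-i)^k,\qquad k=|S\cap B|,\quad\alpha=\frac{1-i}2 .$$

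Let $J$ be diagonal, with entries $i$ on $B$ and $1$ elsewhere, and put $O=G(JVJ)$. The operator $O$ is obtained from $\rho$ by multiplying each $\gamma_S$ by $i^k$. Hence $\rho^{T_B}$ is unitarily equivalent to $X=\alpha O+\bar\alpha O^*$.

Since $\Pi O\Pi=O^*$, the operator $K=O\Pi$ is Hermitian, and
$$X=\alpha K\Pi+\bar\alpha\Pi K .$$
Using $|\alpha|^2=1/2$ and $\alpha^2+\bar\alpha^2=0$, we find $\bar\alpha X+\alpha\Pi X\Pi=K\Pi$. It follows that
$$\|K\|_1\le\sqrt2\,\|X\|_1 .\tag{6}$$

**The operator $K$ is a multiple of a Gaussian operator.** An even operator $\sum_Sy_S\gamma_S$ with $y_\emptyset\neq0$ is a multiple of some $G(V')$, with $V'$ complex, exactly when
$$y_\emptyset^{|S|/2-1}\,y_S=\operatorname{Pf}\big((y_{\{a,b\}})_{a<b\in S}\big)\qquad\text{for all nonempty even }S.\tag{7}$$
The product of two full-rank Gaussian states has this form (Fagotti and Calabrese, 2010). The identities (7) are polynomial in the two covariance matrices, so they hold for $G(V_1)G(V_2)$ with arbitrary complex antisymmetric $V_1,V_2$. They are also preserved by scaling and by limits.

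Now $\Pi$ is a limit of multiples of Gaussian operators: in Fact 2.2(2), take $\nu_j=0$ outside $B$ and let $\nu_j\to\infty$ on the modes of $B$. Hence $K$ satisfies (7). Its trace is a phase times $\operatorname{Pf}(V_B)$, which is nonzero. So $K=(\operatorname{tr}K)\,G(V')$, and both $\operatorname{tr}K$ and $V'$ are real because $K$ is Hermitian.

The coefficient of $\gamma_S$ in $K$ is a known phase times the coefficient of $\gamma_{S\triangle B}$ in $O$. Thus $O(n^2)$ Pfaffians determine $\operatorname{tr}K$ and $V'$, in $O(n^5)$ operations.

**Applying the estimator.** Define the Hermitian operators
$$X_1=\begin{pmatrix}0&\alpha K\Pi\\ \bar\alpha\Pi K&0\end{pmatrix},\qquad X_2=\begin{pmatrix}0&\bar\alpha\Pi K\\ \alpha K\Pi&0\end{pmatrix}.$$
Then $\|X_1+X_2\|_1=2\|X\|_1$. By (6),
$$\|X_1\|_1+\|X_2\|_1=2\sqrt2\,\|K\|_1\le4\|X\|_1 .$$
By Theorem 3.10, $\frac12\operatorname{Est}_{\epsilon/8}(X_1,X_2)$ approximates $\|X\|_1$ to relative error $\epsilon/4$. Including the perturbation, its logarithm is within $2|\ln(1-\epsilon/4)|\le\epsilon$ of the logarithmic negativity of the input.

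It remains to compute the moments. Let $\omega=\alpha/|\alpha|$. The operator $X_1$ is the conjugate of $|\alpha|\begin{pmatrix}0&K\\K&0\end{pmatrix}$ by the unitary $\operatorname{diag}(I,\bar\omega\Pi)$. Since the signed power is odd,
$$X_1^{[z]}=|\alpha|^z\begin{pmatrix}0&\omega K^{[z]}\Pi\\ \bar\omega\Pi K^{[z]}&0\end{pmatrix}.$$
The formula for $X_2^{[z]}$ has the two blocks exchanged.

So a moment of odd length vanishes, and a moment of even length $k$ is a sum of two traces, each of a product of $O(nk)$ linear forms. As in Appendix B, it can be computed in $O((nk)^3)$ operations after one diagonalization of $iV'$. This gives the stated running time. ∎
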